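# The Mirzakhani function: exact boundary asymptotics, bounds uniform in the genus, and the tail law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arana-Herrera and Athreya determined the Mirzakhani function $B$ up to multiplicative constants depending on the topology, and deduced that $B\in L^2$. We replace their estimate by an asymptotic formula with a power-saving error, valid along every boundary stratum of moduli space. We show that their constants, suitably normalized, can be taken exponential in the Euler characteristic, which is the optimal order. We also find the exact asymptotics of the tail of $B$, and its large genus variance up to an exponential factor.

## 1. Introduction

Let $X\in\mathcal M_{g,n}$ be a hyperbolic surface of genus $g$ with $n$ labelled cusps. Put
$$\chi=2g-2+n,\qquad N=3g-3+n\ge1,\qquad d=2N,$$
so that $\chi\le d\le3\chi$. The Mirzakhani function is
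$$B(X)=\mu_{\rm Th}\{\lambda\in\mathcal{ML}:\ell_\lambda(X)\le1\}=\lim_{L\to\infty}L^{-d}\,\#\{\alpha\in\mathcal{ML}(\mathbb Z):\ell_\alpha(X)\le L\}.$$
It carries all the dependence on $X$ in Mirzakhani's asymptotic count of simple closed geodesics [M2].

### Previous results

Write $R(\ell)=1/(\ell\log(1/\ell))$. For small $\epsilon$,
$$C_1\prod_{\ell_\gamma\le\epsilon}R(\ell_\gamma)\le B(X)\le C_2\prod_{\ell_\gamma\le\epsilon}R(\ell_\gamma),\tag{1.1}$$
where the products run over simple closed geodesics and $C_1,C_2>0$ are unspecified functions of $g,n,\epsilon$. The lower bound is Mirzakhani's [M2]. The upper bound is the main theorem of Arana-Herrera and Athreya [AA], who deduced that $B$ is square-integrable for the Weil–Petersson measure.

To my knowledge, (1.1) is still the best estimate known. Later work treats the analogues of $B$ for ribbon graphs [B+] and flat metrics [SZ], the error term in the count on a fixed surface [EMM], and lower bounds for the count that are uniform in the metric [He].

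### New results

It is convenient to normalize by
$$Z(X)=2^{\chi-1}\,d!\,B(X).$$
Set $Z=1$ for the thrice-punctured sphere, and extend $Z$ multiplicatively to disconnected surfaces. Constants in $O(\cdot)$ are absolute unless stated otherwise. In particular they do not depend on $g$, $n$ or $X$.

Let $\gamma=(\gamma_1,\dots,\gamma_k)$, $k\ge1$, be disjoint simple closed geodesics. Cut $X$ along them, conformally attach a half-infinite cylinder to each boundary circle, and take the complete hyperbolic metric. Call the result $X_\gamma$.

For $m\in\mathbb R_{\ge0}^k$, we define in §2 a function $Z(X_\gamma;m)$. It is the integral of $e^{-\text{length}}$ over the measured laminations on $X_\gamma$ that send mass $m_i$ into each of the two cusps coming from $\gamma_i$. It satisfies $Z(X_\gamma;0)=Z(X_\gamma)$. Put
$$G(m)=\frac{\Gamma(1+m)^2}{\Gamma(1+2m)}.$$

**Theorem A (boundary asymptotics).** *There is an absolute $\epsilon_0>0$ with the following property. Suppose $\gamma_1,\dots,\gamma_k$ have lengths $\ell_i\le\epsilon_0$, and put $\delta=\max_i\ell_i^2$. Then*
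$$Z(X)=e^{O(d\delta)}\int_{\mathbb R_{\ge0}^k}Z(X_\gamma;m)\prod_{i=1}^k2G(m_i)\,\ell_i^{\,2m_i-1}\,dm_i.\tag{1.2}$$
*Moreover,*
$$Z(X)=Z(X_\gamma)\prod_{i=1}^kR(\ell_i)\cdot\exp O\Big(d\delta+\sum_{i=1}^k\frac{\log(4\pi\chi)}{\log(1/\ell_i)}\Big).\tag{1.3}$$

No relation between the $\ell_i$ is assumed, and $X$ may have other short geodesics. For example, on the once-punctured torus $Z(X_\gamma;m)=4^{-m}$, so
$$B(X)=\frac{1+O(\ell^2)}{\ell}\int_0^\infty G(m)\,(\ell/2)^{2m}\,dm.$$

Let $\mu$ be the Weil–Petersson measure on the orbifold $\mathcal M_{g,n}$. For $(g,n)=(1,1)$ and $(2,0)$ this is half the measure on a fundamental domain. Expectation and variance refer to $\mu$ normalized to have mass one.

**Theorem B (uniformity in the topology).** *For each $0<\epsilon\le\epsilon_0$ there is $C$, depending only on $\epsilon$, such that for all $g,n$ and all $X\in\mathcal M_{g,n}$,*
$$C^{-\chi}\prod_{\ell_\gamma\le\epsilon}R(\ell_\gamma)\le Z(X)\le C^{\chi}\prod_{\ell_\gamma\le\epsilon}R(\ell_\gamma).\tag{1.4}$$
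*Furthermore, $\mathbb E(B^2)=e^{O(\chi)}/(d!)^2$. For fixed $n$ and $g\to\infty$,*
$$\operatorname{Var}(B)=g^{-12g}e^{O(g)}.$$

An exponential gap between the two sides of (1.4) is unavoidable (Remark 4.3). The variance estimate answers the large genus variance question of [AA, §5] to leading order on the logarithmic scale. We do not determine the factor $e^{O(g)}$.

**Theorem C (tail law).** *Put $z_{g,n}=\int_{\mathcal M_{g,n}}Z^2\,d\mu$, with $z_{0,3}=1$. For fixed $g,n$, as $T\to\infty$,*
$$\mu\{Z>T\}\sim\frac{1}{4\,T^2(\log T)^2}\Big(z_{g-1,n+2}+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{1,\dots,n\}}}z_{g_1,|I|+1}\,z_{g_2,|J|+1}\Big).$$
*The sum is over ordered splittings. Terms involving an unstable type or negative genus are omitted.*

## 2. Laminations with ends in the cusps

Let $Y$ be a complete hyperbolic surface of area $2\pi\chi$ with $c$ components, each having a cusp. Let $P$ be the set of cusps and $H_p$ the open horoball neighbourhood of $p$ of area 1. Its boundary has length 1. Put $Y^{\rm tr}=Y\setminus\bigcup_pH_p$. The cusp neighbourhoods of area 2 are embedded and disjoint [Bu, Ch. 4], and a simple complete geodesic meets them only in rays going straight to a cusp.

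A *system* is an isotopy class of finitely many disjoint essential simple arcs between cusps and essential non-peripheral simple closed curves. Parallel copies are allowed. Its *length* $|\alpha|$ is the length inside $Y^{\rm tr}$ of its geodesic representative. This is also the least length of homotopic curves and paths with endpoints on the $\partial H_p$. Every arc has length at least $2\log2>1$.

### Shear coordinates

We recall the construction in [FG, §3.1]. Fix a geodesic ideal triangulation with edge set $E$, so $\#E=3\chi$. A *signed system* is a system together with a direction of spiralling at each cusp where it has ends. *Complete* it by spiralling those ends, and by adding an infinite sequence of peripheral loops exiting each remaining cusp. Put the result in normal position, so that each arc in each triangle cuts off a corner.

Orient an edge $e$. To each crossing point on $e$ assign the number
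$$\mathbf 1[\text{the arc on its left cuts off the head of }e]-\mathbf 1[\text{the arc on its right cuts off the head of }e].$$
Only finitely many of these numbers are nonzero. Let $x_e$ be their sum.

The coordinates $x=(x_e)$ give a bijection from signed systems to $\mathbb Z^E$. Taking $j$ parallel copies replaces $x$ by $jx$. The linear form
$$m_p(x)=\sum_{e\ni p}x_e\qquad(\text{loops counted twice})$$
is the number of ends at $p$, with sign given by the direction of spiralling.

The kernel $\Lambda_0$ of $(m_p):\mathbb Z^E\to\mathbb Z^P$ consists of the integral multicurves. The image consists of the vectors with even sum on each component of $Y$. Indeed, an edge maps to the sum of its endpoints, each component is connected, and a signed sum of the sides of a triangle maps to twice a vertex.

Length is known to be convex on a single train-track chart (see [EMM]). We need a version that also holds across the walls $m_p=0$.

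**Lemma 2.1.** *The function $x\mapsto|x|+\frac12\sum_p|m_p(x)|$ is subadditive on $\mathbb Z^E$. Also $\sum_e|x_e|\le C_Y|x|$, where $C_Y$ depends on $Y$ and the triangulation.*

*Proof.* Represent a completed system by geodesic segments in each triangle, as follows. Put the crossing points that come from its geodesic representative near their original positions. Put those that come from spirals and peripheral loops very far out in the cusps. An arc that is itself an edge runs close to that edge and crosses it at most once.

Inside $Y^{\rm tr}$ this representative is as close as we like to the geodesic one. It crosses $\partial H_p$ exactly $|m_p(x)|$ times.

Superpose such representatives of $x$ and $x'$ in general position and form their Haken sum. That is, at each crossing of two arcs in a triangle, make the smoothing that turns them into two normal arcs. Far out in a corner this just sorts the arcs by height. Along each side of a triangle it permutes finitely many of the labels "cuts off the head" and "cuts off the tail". The result is therefore a completed system with coordinates $x+x'$.

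This system has length at most $|x|+|x'|+o(1)$ in $Y^{\rm tr}$, and it crosses $\partial H_p$ exactly $|m_p(x)|+|m_p(x')|$ times. Inside $H_p$ it consists of peripheral loops, $|m_p(x+x')|$ rays, and hence exactly
$$b_p=\tfrac12\big(|m_p(x)|+|m_p(x')|-|m_p(x+x')|\big)$$
compact arcs. Each compact arc is embedded in a punctured disc. It is thus homotopic, fixing its endpoints, to a subarc of $\partial H_p$, which has length at most 1. So $|x+x'|\le|x|+|x'|+\sum_pb_p$, which is the first claim.

For the second claim, the geodesic representative crosses the triangulation at most a constant times $|x|$ times. Each arc contributes only a bounded number of further nonzero terms to the sums $x_e$. ∎

Since $|jx|=j|x|$ for $j\in\mathbb N$, the function in Lemma 2.1 extends to a convex, positively homogeneous function on $\mathbb R^E$. Thus $|x|$ extends continuously to $\mathbb R^E$, and the second bound persists.

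For $\mathbf m\in\mathbb R^P$ let $V(\mathbf m)$ be the fibre of $(m_p):\mathbb R^E\to\mathbb R^P$ over $\mathbf m$. Give it the Lebesgue measure for which $\Lambda_0$ has covolume one, and define
$$Z(Y;\mathbf m)=2^{\chi-c}\int_{V(\mathbf m)}e^{-|x|}\,dx.$$
This is finite and continuous in $\mathbf m$.

If $\Phi$ is positive and homogeneous of degree one on a $j$-dimensional cone, then
$$\int e^{-\Phi}=j!\operatorname{vol}\{\Phi\le1\}.\tag{2.1}$$
Applying this to each component gives $Z(Y;0)=Z(Y)$. In Theorem A, $Z(X_\gamma;m)$ means that both cusps $p_i^\pm$ coming from $\gamma_i$ have mass $m_i$ and the original cusps have mass 0.

Let $h_p$ be the area of the largest embedded open horoball neighbourhood of $p$. Then $2\le h_p\le2\pi\chi$.

**Proposition 2.2.** *The function $Z(Y;\mathbf m)$ does not depend on the triangulation. For $\mathbf m\ge0$,*
$$\prod_ph_p^{-m_p}\le\frac{Z(Y;\mathbf m)}{Z(Y)}\le\exp\Big(\frac12\sum_pm_p\Big).\tag{2.2}$$
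*Moreover, $\sum_p\sqrt{h_p}\le2\pi\chi$.*

*Proof.* For rational $\mathbf m$, Riemann sums give
$$Z(Y;\mathbf m)=2^{\chi-c}\lim_{M\to\infty}M^{-\operatorname{rank}\Lambda_0}\sum_\alpha e^{-|\alpha|/M}.$$
Here $M\mathbf m\in(2\mathbb Z)^P$, and $\alpha$ runs over the systems with $M|m_p|$ ends at each $p$. This shows that $Z(Y;\mathbf m)$ is independent of the triangulation and even in $\mathbf m$.

Marginals of log-concave functions are log-concave [Pr]. By Lemma 2.1, the function $e^{-\frac12\sum|m_p|}Z(Y;\mathbf m)$ is therefore log-concave. Being even, it is largest at 0. This is the upper bound.

The maximal horoball at $p$ has a point of self-tangency. The two rays from that point to $p$ form a simple arc $a_p$ with $|a_p|=2\log h_p$. Sign it so that $m_p(a_p)=2$. Translation by $\frac12\sum m_pa_p$ carries $V(0)$ onto $V(\mathbf m)$ and preserves measure. By Lemma 2.1 it increases $|x|$ by at most $\sum m_p\log h_p$. This is the lower bound.

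Finally, suppose $p\ne q$ lie in the same component and $h_p\ge h_q$. Lift $q$ to $\infty$ in the upper half-plane, with stabilizer generated by $z\mapsto z+1$. A lift of the maximal horoball at $p$ is disjoint from its translates, so its Euclidean diameter is at most 1. The lifts of the horoball of area $\sqrt{h_p}$ then have diameter at most $h_p^{-1/2}$. They miss $\{\operatorname{Im}z>h_q^{-1/2}\}$, which covers the horoball of area $\sqrt{h_q}$ at $q$. The horoballs of areas $\sqrt{h_p}$ are thus embedded and disjoint, and their total area is at most $2\pi\chi$. ∎

## 3. Proof of Theorem A

Let $X'$ be $X$ cut along $\gamma$, and let $Y=X_\gamma$. We identify curves and arcs on $X'$ with those on $Y$. Throughout, $\epsilon_0$ is a sufficiently small absolute constant.

### Comparing $X'$ with $Y$

The next proof uses an interpolated metric, in the manner of Wolpert [Wo].

**Lemma 3.1.** *If $\beta$ is an essential non-peripheral simple closed curve in $X'$, then $\ell_\beta(X)=e^{O(\delta)}|\beta|$. If $a$ is an essential simple arc in $X'$ from a copy of $\gamma_i$ to a copy of $\gamma_j$, its orthogeodesic representative has length*
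$$|a|+\log\frac2{\ell_i}+\log\frac2{\ell_j}+O(\delta|a|).$$

*Proof.* The standard half-collar of a boundary geodesic of length $\ell$ is
$$\Big\{z\in\mathbb C/\mathbb Z:\ y_0<y\le\frac{\pi}{2\ell}\Big\}\quad\text{with metric}\quad\frac{\ell\,|dz|}{\sin\ell y},$$
where $y=\operatorname{Im}z$ and $\sin\ell y_0=\tanh(\ell/2)$. In particular $y_0<1/2$. The Riemann surface $Y$ is obtained by letting $y$ run to infinity.

Define a complete conformal metric $\rho$ on $Y$ as follows. It equals the metric of $X'$ outside the ends $\{y\ge1\}$, and equals $|dz|/y$ on $\{y\ge2\}$. On $1\le y\le2$, interpolate the logarithms of the two conformal factors with a fixed cutoff function.

Since $\log(\ell y/\sin\ell y)=O(\ell^2)$ in $C^2[1,2]$, the curvature of $\rho$ is $-1+O(\delta)$. Apply the Ahlfors–Yau Schwarz lemma [Ya] to the identity map in both directions. It shows that $\rho$ and the hyperbolic metric of $Y$ agree up to a factor $e^{O(\delta)}$. In particular, the metrics of $X'$ and $Y$ agree up to such a factor on the complement $K$ of the ends $\{y>2\}$.

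Next we locate $\partial K$ in $Y$. In the universal cover of the negatively curved metric $\rho$, the peripheral generator moves a point with $y=2$ by exactly $2\operatorname{arcsinh}(1/4)$. In the hyperbolic metric of $Y$, it moves a point on the horocycle of length $h$ by $2\operatorname{arcsinh}(h/2)$. So each component of $\partial K$ lies between two horocycles of $Y$ of lengths $\frac12e^{O(\delta)}$.

By the collar lemma and the facts about cusps in §2, both geodesic representatives of $\beta$ lie in $K$. This proves the first claim.

For the arc, consider the least length of a path in $K$ in the class $a$ with endpoints on $\partial K$. In the metric of $Y$ this is $|a|+2\log2+O(\delta)$.

A simple orthogeodesic of $X'$ meets the half-collars only in its two terminal segments, by the collar lemma on the double of $X'$. So in the metric of $X'$ the least length is the length of the orthogeodesic minus $r_i+r_j$, where
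$$r_i=\int_2^{\pi/(2\ell_i)}\frac{\ell_i\,dy}{\sin\ell_iy}=\log\cot\ell_i=\log\frac1{\ell_i}+O(\delta).$$
The two least lengths agree up to a factor $e^{O(\delta)}$. Since $|a|>1$, the second claim follows. ∎

### Gluing

Let $\mathcal C\subset\mathbb R^E$ be the cone defined by
$$m_{p_i^+}(x)=m_{p_i^-}(x)=:m_i\ge0\quad(1\le i\le k),\qquad m_p(x)=0\ \text{ at the original cusps}.$$
It has dimension $d-k$. An integral multicurve on $X$ that crosses every $\gamma_i$ restricts to an integer point $x\in\mathcal C$ with all $m_i>0$.

Fix such an $x$ and represent its arcs by orthogeodesics in $X'$. Parametrize $\gamma_i$ by $\mathbb R/\ell_i\mathbb Z$. The feet on its two sides, counted with multiplicity, lift to nondecreasing sequences $(b^\pm_{ij})_{j\in\mathbb Z}$ with $b^\pm_{i,j+m_i}=b^\pm_{ij}+\ell_i$.

For $t\in\mathbb Z^k$, let $\alpha(x,t)$ be the multicurve obtained by joining $b^-_{ij}$ to $b^+_{i,j+t_i}$ along $\gamma_i$. By Dehn's theorem [PH, §1.2], $t\mapsto\alpha(x,t)$ is a bijection onto the multicurves restricting to $x$.

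The joining segments have signed lengths
$$u_{ij}=b^+_{i,j+t_i}-b^-_{ij},\qquad1\le j\le m_i.$$
For fixed $i$, any two of these differ by at most $\ell_i$. Increasing $t_i$ by one increases their sum by exactly $\ell_i$. After reindexing $b^+$, their mean is therefore
$$\bar u_i=\frac{\ell_i(t_i+\theta_i)}{m_i},$$
where $\theta=\theta(x)\in[0,1)^k$ does not depend on $t$.

On $\mathcal C\times\mathbb R^k$ define
$$\Phi(x,t)=|x|+\sum_{i=1}^k2m_i\log\Big(\frac2{\ell_i}\cosh\frac{\ell_it_i}{2m_i}\Big),$$
where the $i$-th summand is $\ell_i|t_i|$ if $m_i=0$. This function is continuous, homogeneous of degree one, and $\ell_i$-Lipschitz in $t_i$. It is at least $|x|+\sum\ell_i|t_i|$, so it is proper.

**Lemma 3.2.** $\ell_{\alpha(x,t)}(X)=e^{O(\delta)}\,\Phi(x,t+\theta(x))$.

*Proof.* A component of $\alpha(x,t)$ that crosses $\gamma$ alternates between orthogeodesics, of lengths $a_s$, and segments perpendicular to them, of signed lengths $u_s$. Its holonomy is conjugate to a cyclic product of the matrices
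$$M(a,u)=\begin{pmatrix}e^{a/2}&0\\0&e^{-a/2}\end{pmatrix}\begin{pmatrix}\cosh\frac u2&\sinh\frac u2\\ \sinh\frac u2&\cosh\frac u2\end{pmatrix}.$$
By Lemma 3.1, $e^{-a_s}\le\delta$. With $\sigma=\tanh(u/2)$,
$$M(a,u)\binom1v=e^{a/2}\cosh\tfrac u2\,(1+\sigma v)\binom1{v'},\qquad v'=e^{-a}\frac{v+\sigma}{1+\sigma v}.$$

Each map $v\mapsto v'$ sends $[-1,1]$ into $[-\delta,\delta]$. Their composition thus has a fixed point all of whose intermediate images lie in $[-\delta,\delta]$. The corresponding eigenvalue is
$$\prod_se^{a_s/2}\cosh(u_s/2)\,(1+O(\delta))>1.$$
Hence the component has length
$$\sum_s\big(a_s+f(u_s)+O(\delta)\big),\qquad f(u)=2\log\cosh(u/2).$$

Since $0\le f''\le\frac12$, Taylor expansion about the mean gives
$$\sum_{j=1}^{m_i}f(u_{ij})=m_if(\bar u_i)+O(m_i\delta).$$
Now sum over all components, applying Lemma 3.1 to the arcs and to the closed curves of $x$. The number of arcs is $\sum m_i\le|x|$. We obtain
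$$\ell_{\alpha(x,t)}(X)=\Phi(x,t+\theta)+O(\delta|x|).$$
Since $|x|\le\Phi$, the lemma follows. ∎

### Counting

By Dehn–Thurston coordinates, only $O_X(L^{d-1})$ multicurves of length at most $L$ fail to cross some $\gamma_i$. The shift by $\theta$ changes $\Phi$ by a bounded amount. Neither affects the limit defining $B$. Lemma 3.2 and (2.1) therefore give
$$d!\,B(X)=e^{O(d\delta)}\int_{\mathcal C\times\mathbb R^k}e^{-\Phi},\tag{3.1}$$
with Lebesgue measure normalized by the integer points.

Consider the integer points in the span of $\mathcal C$. The vectors $m\in\mathbb Z^k$ they produce are those with even total mass on each of the $c$ components of $Y$. This says that $m\bmod2$ is a cycle in the dual graph of $\gamma$, which is connected and has $c$ vertices. These vectors thus form a sublattice of index $2^{c-1}$.

The measure in (3.1) is therefore $2^{1-c}\,dx\,dm\,dt$, where $dx$ is the fibre measure of §2. Multiplying by $2^{\chi-1}$ produces exactly the factor $2^{\chi-c}$ in the definition of $Z(Y;\mathbf m)$.

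The beta integral gives
$$m\int_{\mathbb R}(2\cosh v)^{-2m}\,dv=G(m),\tag{3.2}$$
and hence
$$\int_{\mathbb R}\Big(\frac2\ell\cosh\frac{\ell t}{2m}\Big)^{-2m}dt=2G(m)\,\ell^{2m-1}.$$
Integrating (3.1) over $t$ and over the fibres proves (1.2).

Since $e^{|v|}\le2\cosh v\le2e^{|v|}$, (3.2) shows that $4^{-m}\le G(m)\le1$. Insert this and (2.2) into (1.2), and integrate in $m$. Put $\kappa_i=2(h_{p_i^+}h_{p_i^-})^{1/2}$. For an absolute constant $C$ we get
$$e^{-Cd\delta}\prod_i\frac1{\ell_i\big(\log\frac1{\ell_i}+\log\kappa_i\big)}\le\frac{Z(X)}{Z(X_\gamma)}\le e^{Cd\delta}\prod_i\frac1{\ell_i\big(\log\frac1{\ell_i}-\frac12\big)}.\tag{3.3}$$
Since $\kappa_i\le4\pi\chi$, this implies (1.3). ∎

## 4. Proof of Theorem B

Inequality (3.3) will reduce (1.4) to surfaces without short geodesics. For these we use the character variety to get an upper bound and extremal length to get a lower bound.

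### The upper bound

**Proposition 4.1.** *Let $0<\epsilon\le1/2$. If $Y\in\mathcal M_{g,n}$ has no simple closed geodesic shorter than $\epsilon$, then $Z(Y)\le C(\epsilon)^\chi$.*

*Proof.* We use three known facts.

1. The variety $\operatorname{Hom}(\pi_1Y,SL_2\mathbb C)$ is irreducible. This is clear for $n>0$ and is proved in [RBC] for $n=0$. The character variety $\mathcal X$ has dimension $D=3\chi=d+n$.
2. To a multicurve, with parallel and peripheral components allowed, associate the product of the traces of its components. These functions on $\mathcal X$ are linearly independent [CM].
3. If an algebraic set in $\mathbb C^M$ is cut out by equations of degree at most 2, each of its irreducible components has degree at most $2^M$. This is Bézout's inequality [Fu, §12.3].

*Step 1: a small presentation of $\pi_1Y$.* Give $Y^{\rm tr}$ its path metric, with $Y^{\rm tr}=Y$ if $n=0$. Its non-contractible loops have length at least $\epsilon$.

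Put $r=\epsilon/10$ and choose a maximal $r$-separated set of vertices. Join two vertices by an edge if their distance is at most $3r$, and fill in every triangle of edges. Call this 2-complex $\Delta$. In $Y^{\rm tr}$, balls of radius $r/2$ and $4r$ have area comparable to $r^2$. So $\Delta$ has $v$ vertices and $e$ edges with $v,e=O(\chi/r^2)$.

Map each edge to a shortest path. Since $9r<\epsilon$, this extends to a map $\Delta\to Y^{\rm tr}$.

Conversely, cut a loop in $Y^{\rm tr}$ into pieces of length at most $r$, and replace each division point by a vertex within distance $r$. This gives an edge loop whose image is homotopic to the original loop. Changing a chosen vertex, refining the division, or moving the loop slightly changes the edge loop only across triangles of $\Delta$. The image of an edge, cut into thirds, can be sent back to that same edge.

Hence $\pi_1\Delta\cong\pi_1Y$. Moreover, a non-contractible loop of length $\ell$ is represented by at most $2\ell/r$ edges.

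*Step 2: a variety of small degree.* Let $\mathcal V\subset\mathbb C^{4e}$ be the variety of flat $SL_2\mathbb C$ connections on $\Delta$. It has one matrix for each edge. Its equations are $\det A=1$ for each edge and one relation $AA'=A''$ for each triangle. All have degree 2.

Choosing a spanning tree identifies $\mathcal V$ with $\operatorname{Hom}(\pi_1Y,SL_2\mathbb C)\times(SL_2\mathbb C)^{v-1}$. So $\mathcal V$ is irreducible and maps onto $\mathcal X$.

Choose a smooth point of $\mathcal V$ at which this map has rank $D$. Through it choose an affine subspace of codimension $\dim\mathcal V-D$ transverse to the fibre. Let $W$ be the component through this point of the intersection of that subspace with $\mathcal V$. Then $\dim W=D$, the map $W\to\mathcal X$ is dominant, and $\deg W\le2^{4e}$ by fact 3.

*Step 3: counting functions.* Give each peripheral loop length 1. The number of multicurves of length at most $L$, with peripheral components allowed, is
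$$\sum_{j\in\mathbb Z_{\ge0}^n}\#\{\alpha\in\mathcal{ML}(\mathbb Z):\ell_\alpha(Y)\le L-j_1-\dots-j_n\}\sim d!\,B(Y)\frac{L^D}{D!}.$$

Inversion is linear on $SL_2$. By Step 1, the trace functions of these multicurves are therefore polynomials of degree at most $2L/r$ in the coordinates of $\mathbb C^{4e}$. By fact 2 and dominance, they are linearly independent on $W$.

The polynomials of degree at most $2L/r$, restricted to $W$, span a space of dimension asymptotic to $(\deg W)(2L/r)^D/D!$. Thus
$$d!\,B(Y)\le2^{4e}(2/r)^{3\chi}.$$
Since $e=O(\chi/r^2)$, the proposition follows. ∎

### The lower bound

The symplectic identity in the next proof is due to Dumas [Du, §5] for closed surfaces. Su and Zhang [SZ] use extremal length in a similar way to bound the flat analogue of $B$. We include the computation because we need its dependence on $g$ and $n$.

**Proposition 4.2.** *There is an absolute $c_0>0$ such that $Z(Y)\ge c_0^\chi$ for all $g,n$ and all $Y\in\mathcal M_{g,n}$.*

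*Proof.* For $(g,n)=(1,1)$ this follows from (1.1). So assume $2g+n\ge4$.

Let $Q\cong\mathbb C^N$ be the space of integrable holomorphic quadratic differentials on $Y$, with norm $\|q\|=\int|q|$. The vertical foliation gives a homeomorphism $F:Q\to\mathcal{ML}$, and $F(q)$ has extremal length $\|q\|$ [HM, Ga, Ke]. Testing extremal length against the hyperbolic metric gives
$$\ell_{F(q)}(Y)^2\le2\pi\chi\,\|q\|.\tag{4.1}$$

Let $\omega$ be Thurston's symplectic form and $\nu=|\omega^N|/N!$. By [MT], $\nu=2^{\chi-1}\mu_{\rm Th}$. Hence $Z(Y)=d!\,\nu\{\lambda:\ell_\lambda(Y)\le1\}$.

The line bundle with space of sections $Q$ has degree $4g-4+n\ge2g$, so it has no base points. By Bertini's theorem, the differentials with only simple zeros and with a pole at every puncture form a nonempty Zariski open set $Q^*$.

For $q\in Q^*$, the form $\sqrt q$ is holomorphic on the canonical double cover $\widehat Y$. Its cohomology class depends holomorphically on $q$, and the derivative in direction $\phi$ is the class of the holomorphic form $\phi/(2\sqrt q)$. Now
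$$\|q\|=\frac i4\int_{\widehat Y}\sqrt q\wedge\overline{\sqrt q}$$
is a Hermitian form in this class. So $\|q\|$ is smooth on $Q^*$, with Levi form $\int_Y\phi\bar\psi/(4|q|)$.

On an open subset of full measure in $Q^*$, there is a triangulation by non-vertical saddle connections. The dual train track gives a chart of $\mathcal{ML}$ in which $F(q)$ is the class of $\operatorname{Re}\sqrt q$. In this chart $\omega$ is half the intersection form of $\widehat Y$ [PH, §3.2]. Thus, up to sign,
$$F^*\omega(\phi,\psi)=\frac12\int_{\widehat Y}\operatorname{Re}\frac{\phi}{2\sqrt q}\wedge\operatorname{Re}\frac{\psi}{2\sqrt q}=\operatorname{Im}\int_Y\frac{\phi\bar\psi}{4|q|}.$$
In other words, $F^*\omega=\pm\frac\pi2dd^c\|q\|$, where $dd^c=\frac i\pi\partial\bar\partial$.

For every complex norm on $\mathbb C^N$,
$$\int_{\|q\|<1}(dd^c\|q\|)^N=1.$$
Indeed, by homogeneity this integral is the generalized Lelong number of the constant current 1 for the weight $\log\|q\|$. By Demailly's comparison theorem it has the same value as for the Euclidean norm [De, Ch. III, §§5 and 7].

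The Monge–Ampère measure of a continuous plurisubharmonic function gives no mass to a proper analytic subset [BT]. All the mass therefore lies on $Q^*$. By scaling,
$$\nu\big(F\{\|q\|\le s\}\big)=\frac{(\pi s/2)^N}{N!}.$$
Take $s=1/(2\pi\chi)$ and use (4.1) together with $\chi\le2N$. This gives
$$Z(Y)\ge\frac{(2N)!}{N!\,(4\chi)^N}\ge8^{-N}.$$
Since $N\le 3\chi/2$, the proposition follows. ∎

### Proof of (1.4)

Let $\gamma$ consist of all simple closed geodesics of length at most $\epsilon$. If there are none, apply Propositions 4.1 and 4.2 to $X$.

Otherwise, Lemma 3.1 shows that $X_\gamma$ has no simple closed geodesic shorter than $\epsilon/2$. Apply the two propositions to its components. Since $\chi$ is additive, we get $c_0^\chi\le Z(X_\gamma)\le C(\epsilon/2)^\chi$, where we take $c_0\le1\le C(\epsilon/2)$.

In (3.3) we have $d\delta=O(\chi)$ and $k\le N$. Each factor on the right is at most $2R(\ell_i)$. Each factor on the left is at least $R(\ell_i)/(1+\log\kappa_i)\ge R(\ell_i)/\kappa_i$. Finally, by Proposition 2.2,
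$$\prod_i\kappa_i\le2^k\exp\Big(\sum_p\sqrt{h_p}\Big)\le2^Ne^{2\pi\chi}.$$
This proves (1.4). ∎

### The second moment and the variance

For a function $f\ge0$ on $(0,\infty)$, put
$$S_f(X)=\sum_\gamma\prod_if(\ell_{\gamma_i}(X)).$$
The sum is over all sets of disjoint simple closed geodesics, including the empty set. By Mirzakhani's integration formula [M1], each topological type contributes
$$\int V_\gamma(\ell_1,\dots,\ell_k)\prod_if(\ell_i)\,\ell_i\,d\ell_i$$
to $\int S_f\,d\mu$. Here $V_\gamma$ is a polynomial with nonnegative coefficients. For a single nonseparating curve, $V_\gamma(0)=\frac12\mu(\mathcal M_{g-1,n+2})$.

We shall use
$$\int_0^\eta R(\ell)^2\,\ell\,d\ell=\frac1{\log(1/\eta)}.\tag{4.2}$$
Take $f=R^2\mathbf 1_{(0,\epsilon_0]}$ and $\tilde f=A\mathbf 1_{[\epsilon_0,2\epsilon_0]}$. Choose the absolute constant $A$ so that $\int f\ell\,d\ell=\int\tilde f\ell\,d\ell$. Each $V_\gamma$ is nondecreasing in each variable, so $\mathbb ES_f\le\mathbb ES_{\tilde f}$.

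A surface has at most $N$ simple closed geodesics of length at most $2\epsilon_0$. Hence $S_{\tilde f}\le(1+A)^N$ pointwise. By (1.4) with $\epsilon=\epsilon_0$,
$$C^{-2\chi}\le\mathbb EZ^2\le C^{2\chi}\,\mathbb ES_f\le C^{2\chi}(1+A)^N.$$
This gives the second moment and the upper bound for the variance.

For the lower bound, note that $\mathbb EZ\le e^{O(\chi)}$. By (1.4), there is an absolute $C'$ such that $Z\ge2\mathbb EZ$ whenever the systole is at most $\eta=e^{-C'\chi}$. On that event,
$$(Z-\mathbb EZ)^2\ge\frac{Z^2}4\ge\frac{C^{-2\chi}}{4N}\sum_{\ell_\beta\le\eta}R(\ell_\beta)^2.$$
Keep only the nonseparating curves $\beta$, and integrate using (4.2):
$$\operatorname{Var}Z\ge\frac{C^{-2\chi}}{8NC'\chi}\cdot\frac{\mu(\mathcal M_{g-1,n+2})}{\mu(\mathcal M_{g,n})}.$$
For fixed $n$, the last ratio tends to 1 as $g\to\infty$ [M3]. Thus $\operatorname{Var}Z=e^{O(g)}$. Stirling's formula completes the proof of Theorem B. ∎

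**Remark 4.3 (the exponential gap is necessary).** By (1.3), $Z/\prod R\to1$ when a whole pants decomposition is pinched.

On the other hand, take $n=0$. The Masur–Veech volume of the principal stratum equals $2^{4g-2}(4g-4)!\,(6g-6)\int B\,d\mu$ (see [B+, §1.2]). This volume is $(8/3)^{4g+o(g)}$ by [Ag], and $\mu(\mathcal M_g)=(2g)!\,(4\pi^2)^{2g+o(g)}$ by [MZ]. Stirling's formula then gives
$$\mathbb EZ=(6/\pi^2)^{2g+o(g)}.$$
Since $\prod R\ge1$, the ratio $Z/\prod R$ also takes exponentially small values.

## 5. Proof of Theorem C

In this section constants may depend on $g$ and $n$. Put $r=1/(T\log T)$ and fix $0<\eta<\epsilon_0$.

**Step 1: surfaces with two short geodesics contribute little.** By Bers' theorem, every $X$ has a pants decomposition with lengths $\ell_1\le\dots\le\ell_N\le L_{g,n}$ that contains all simple closed geodesics of length at most $\epsilon_0$ (see [AA, §2]). There are finitely many topological types of such decompositions, and the twists can be taken in $[0,\ell_j)$. By Wolpert's formula, integrating out the twists leaves the measure $\prod\ell_j\,d\ell_j$.

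Put $\widetilde R(\ell)=R(\min(\ell,\epsilon_0))$. By (1.4),
$$Z\le C\prod_j\widetilde R(\ell_j)\le C'\ell_1^{-N}.$$
If $Z>T$ and $T$ is large, the second bound gives $\log(1/\ell_1)\ge(\log T)/(2N)$. The first bound then gives
$$\ell_1\le C''r\prod_{j\ge2}\widetilde R(\ell_j).\tag{5.1}$$
Integrate first in $\ell_1$ and then use (4.2). We obtain
$$\mu\{Z>T,\ X\text{ has at least two simple closed geodesics of length}\le\eta\}\le\frac{C'''r^2}{\log(1/\eta)}.\tag{5.2}$$
This set is empty when $N=1$.

**Step 2: the measure near a boundary divisor.** Let $\mathcal M^*$ be the orbifold of pairs $(X,\gamma)$, where $\gamma$ is an oriented simple closed geodesic. Let $\mu^*$ be its Weil–Petersson measure. Let $\mathcal N$ be the disjoint union of $\mathcal M_{g-1,n+2}$ and the products $\mathcal M_{g_1,|I|+1}\times\mathcal M_{g_2,|J|+1}$ appearing in Theorem C. The components of $\mathcal N$ correspond to the topological types of oriented curves.

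We claim that, as $r\to0$, the image of $r^{-2}\mu^*$ under
$$(X,\gamma)\mapsto(s,Y)=(\ell_\gamma/r,\ X_\gamma)$$
converges to $s\,ds\,d\mu(Y)$, against compactly supported continuous functions on $[0,\infty)\times\mathcal N$.

Fix a type, and take Fenchel–Nielsen coordinates $(\ell,\tau,y)$. Here $(\ell,\tau)$ belong to $\gamma$. We regard the remaining coordinates $y$ as a point in the Teichmüller space of the pinched surface.

The stabilizer of the oriented curve is an extension of the pure mapping class group of the pinched surface by the Dehn twists about $\gamma$. By a partition of unity, it therefore suffices to take $0\le\tau<\ell$ and test functions with compact support in that Teichmüller space.

Lengths of curves in the complement of $\gamma$ extend continuously to $\ell=0$, and finitely many of them embed this Teichmüller space properly. Lemma 3.1 thus shows that $X_\gamma\to y$ locally uniformly as $\ell\to0$. It also shows that $y$ stays in a compact set whenever $X_\gamma$ does. Since $\mu^*=d\ell\,d\tau\,dy$, the substitution $\ell=rs$ proves the claim.

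**Step 3: conclusion.** Let $U_\eta\subset\mathcal M^*$ be the set where $\gamma$ is the only simple closed geodesic of length at most $\eta$. On $U_\eta\cap\{Z>T\}$, the variable $s$ is bounded by (5.1). The surface $Y=X_\gamma$ lies in a fixed compact set, by Lemma 3.1 and Mumford's criterion.

By (1.3), uniformly for such $Y$ and for $s$ in compact subsets of $(0,\infty)$,
$$\frac{Z(X)}T=(1+o(1))\,\frac{Z(Y)R(rs)}{T}\longrightarrow\frac{Z(Y)}s.$$
By Lemma 3.1 and the collar lemma, the condition defining $U_\eta$ becomes $\operatorname{sys}Y>\eta$ in the limit. The set $\{s<Z(Y),\ \operatorname{sys}Y>\eta\}$ has boundary of measure zero. Step 2 therefore gives
$$r^{-2}\mu^*\big(U_\eta\cap\{Z>T\}\big)\longrightarrow\int_{\operatorname{sys}Y>\eta}\int_0^{Z(Y)}s\,ds\,d\mu(Y)=\frac12\int_{\operatorname{sys}Y>\eta}Z(Y)^2\,d\mu(Y).$$

Passing from $\mu^*$ to $\mu$ divides by 2, because each curve has two orientations. For large $T$, every surface with $Z>T$ has at least one geodesic of length at most $\eta$. Combining this with (5.2) and letting $\eta\to0$, we conclude that
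$$\lim_{T\to\infty}T^2(\log T)^2\,\mu\{Z>T\}=\frac14\int_{\mathcal N}Z^2\,d\mu.$$
The integral is finite by Theorem B. Since $Z$ is multiplicative over components, it equals the expression in parentheses in Theorem C. ∎
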